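\documentclass[12pt]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}

\begin{document}

\title{HOMOGENEOUS DIAGRAMS AND ESSENTIAL TORI IN LINK EXTERIORS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction and statements of results}

A torus in the exterior $E(L)$ of a link $L\subset S^3$ is {\it essential} if it is incompressible and not boundary parallel. By Thurston's theorem \cite{T}, a nontrivial knot with no essential torus is a torus knot or is hyperbolic. It is therefore natural to ask how such tori can be found, or excluded, from a diagram. For alternating links W. Menasco gave the answer.

\begin{thm}[\cite{M}]\label{thm:menasco}
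The exterior of a prime non-split alternating link contains no essential torus.
\end{thm}

A larger class of links was introduced by P. Cromwell \cite{C1}. The {\it Seifert graph} of an oriented diagram has a vertex for each Seifert circle and an edge for each crossing. A {\it block} is a maximal connected subgraph without a cut vertex, and the diagram is {\it homogeneous} if in each block all crossings have the same sign. Alternating diagrams and positive diagrams are homogeneous. So are the closures of {\it homogeneous braids}, in which each generator occurs with one sign only.

Splitness and genus can be read from a homogeneous diagram \cite{C1}. Primeness can be read from a positive diagram \cite{C2, O1}, and P. Feller, L. Lewark and M. Orbegozo Rodriguez proved the following, which they extended to alternative diagrams in \cite{FLO2}.

\begin{thm}[\mbox{\cite[Theorem 1.1]{FLO1}}]\label{thm:flo}
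If the closure of a homogeneous braid is not prime, then its closed braid diagram is a nontrivial connected sum.
\end{thm}

M. Ozawa \cite{O2} asked how to decide from a diagram whether a link is a satellite, for a class of diagrams containing the homogeneous ones. Theorem \ref{thm:menasco} does not extend as it stands, since many cable knots are positive. The results on homogeneous diagrams known to us beyond the alternating case concern crossings of one sign. Companions of positive knots have non-zero winding number \cite{O1}, the hyperbolicity criterion of \cite{FKP} applies to positive diagrams, and the satellites among positive braids with a full twist are described in \cite{I}.

We determine which essential tori occur when both signs are present. Two blocks {\it interleave} if they share a Seifert circle along which we meet, in cyclic order, crossings of the first, the second, the first and the second. A {\it cluster} is a class of blocks under the equivalence relation generated by interleaving between blocks of the same sign. The crossings and Seifert circles of a cluster form a positive or negative diagram $D_i$ of a link $L_i$. Each other block which meets a Seifert circle of $D_i$ is attached to the Seifert surface of $D_i$ along a polygon. Let $\Gamma_i$ be the union of $L_i$ and these polygons. The whole link can be placed in an arbitrarily small neighborhood of $\Gamma_i$ (see Section 2 for details).

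\begin{thm}\label{thm:main}
Let $L$ be a prime link with a connected reduced homogeneous diagram, and let $D_1,\dots,D_m$ be the clusters. Then $E(L)$ contains an essential torus if and only if, for some $i$, $E(L_i)$ contains an essential torus disjoint from $\Gamma_i$. Moreover, up to isotopy, every essential torus in $E(L)$ is a torus of this kind.
\end{thm}

For knots we obtain a restriction on the companion.

\begin{thm}\label{thm:companion}
Let $K$ be a prime homogeneous knot which is a satellite with companion $J$. Then the winding number is not zero, and $J$ or its mirror image is strongly quasipositive.
\end{thm}

For instance, no prime satellite of the figure-eight knot is homogeneous, whatever the pattern is.

Theorem \ref{thm:main} reduces Ozawa's problem for prime homogeneous links to positive diagrams. It says nothing when there is only one cluster, and we do not classify the essential tori of positive links. Together with what is known about them, it gives the following criteria.

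\begin{cor}\label{cor:hyp}
Let $K$ be a prime knot with a reduced homogeneous diagram having crossings of both signs. Suppose that each cluster $D_i$ satisfies one of the following:\\
(1) $E(L_i)$ has no essential torus, e.g., $D_i$ is a single block;\\
(2) any two crossings of $D_i$ which join the same two Seifert circles lie in a common twist region of $D_i$;\\
(3) $D_i$ has three Seifert circles.\\
Then $K$ is hyperbolic.
\end{cor}

\begin{cor}\label{cor:braid}
Let $K$ be a knot which is the closure of a homogeneous braid on $n\ge4$ strands. Suppose that $\sigma_j$ and $\sigma_{j+1}$ interleave for $1\le j\le n-2$, and that no three consecutive generators have the same sign. Then $K$ is hyperbolic.
\end{cor}

The proof cuts a torus into product disks, in the sense of Gabai \cite{G}, and annuli, and looks for a meridian on it as in \cite{M}. The idea of comparing the arcs in a summing polygon before and after crossing a summand, when the summands veer in opposite directions, is used for decomposing spheres in \cite{FLO1, FLO2}. A torus meets the Seifert surface in closed curves, which have no endpoints and need not be fixed individually. The main step for us is the counting argument of Lemma \ref{lem:opposite}, which treats all arcs in a Seifert disk at once.

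In Section 2 we construct the Seifert surface and examine a single block. Section 3 contains examples which show that the polygons and primeness are needed in Theorem \ref{thm:main}. We prove Theorem \ref{thm:main} in Section 4, and Theorem \ref{thm:companion} and the corollaries in Section 5.

\section{Preliminaries}

Let $D$ be a connected reduced homogeneous diagram of a link $L$, with at least one crossing. By \cite{C1}, $L$ is non-split, and Seifert's algorithm yields a Seifert surface of maximal Euler characteristic. As $D$ is reduced, a block has at least two edges at each of its vertices. The crossings of a block $b$ lie in one complementary region of the Seifert circles. Hence $b$ is a plane graph, and its Seifert surface $R_b$ is a checkerboard surface, with a disk for each vertex and a half-twisted band for each edge.

\medskip\noindent
{\bf Definition.}
An arc along which a band is attached to a Seifert circle $C$ is a {\it foot}. For a block $b$ at $C$, the components of $C$ minus the feet of $b$ are the {\it gaps} of $b$. Regarding the Seifert disk of $C$ as a round disk, we call the convex hull of the feet of $b$ the {\it polygon} of $b$ at $C$.

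\medskip
Two blocks at $C$ interleave if and only if their polygons meet. By taking an outermost component of a union of polygons, we obtain the following.

\begin{fact}\label{fact:outer}
Divide a set of blocks at $C$ into the classes generated by interleaving. Then the feet of some class are consecutive among the feet of the given blocks.
\end{fact}

\begin{fact}\label{fact:prime}
Suppose that $L$ is prime, and that an arc $I\subset C$ contains some but not all of the feet on $C$. Then some block has feet both in $I$ and in $C-I$.
\end{fact}

Indeed, otherwise $D$ is a connected sum of two reduced homogeneous diagrams with crossings, and neither represents the unknot.

Choose a linear order $b_1,\dots,b_r$ of the blocks at each Seifert circle $C$. Since blocks and circles are incident in a tree, we can form the Murasugi sum of all the $R_b$ along their common Seifert disks in these orders. This means that $C$ bounds disks $\Delta_0,\dots,\Delta_{r-1}$, $\Delta_r=\Delta_0$, with disjoint interiors, oriented by $C$ and numbered in the direction of the positive normal. The Seifert disk is $\Delta_0$, and the ball between $\Delta_{k-1}$ and $\Delta_k$ contains the part of the surface attached to $C$ through $b_k$. That part can be pushed close to a copy of the polygon of $b_k$. The disks for different circles are taken disjoint.

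\begin{prop}\label{prop:surface}
The link $L$ bounds such a Murasugi sum $R$ in which, at each circle, the blocks of each sign are consecutive, and so are the blocks of each cluster.
\end{prop}

\begin{proof}
The surface from Seifert's algorithm is such a sum, where the blocks on one side of $C$ precede those on the other side. Two consecutive blocks which do not interleave can be exchanged by an isotopy, because their polygons are disjoint. A cyclic permutation of the order replaces $\Delta_0$ by another $\Delta_k$, and so keeps the boundary. Blocks on the same side of $C$ do not interleave. Hence we can arrange the order to be: negative and then positive blocks of the first side, followed by positive and then negative blocks of the second side. A cyclic permutation brings the negative blocks together. Finally, blocks of the same sign in different clusters do not interleave, so we can sort them by cluster.
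\end{proof}

We fix this $R$. The disks and bands of a cluster $D_i$ form a subsurface $R_i$ with $\partial R_i=L_i$. Both $R$ and $R_i$ have maximal Euler characteristic, so they are incompressible, and their exteriors are handlebodies. We let $\Gamma_i\subset R_i$ be the union of $L_i$ and the polygons, at the circles of $D_i$, of the blocks not in $D_i$. The closure of $R-R_i$ can be isotoped into any neighborhood of these polygons.

Let $X$ be the union of all bands and all disks $\Delta_k$. Cutting $S^3$ along $X$ gives one piece $N_b$ for each block $b$, and $N_b$ is a copy of $S^3$ cut along $R_b$. Its boundary consists of the positive side $\partial_0N_b$ and the negative side $\partial_1N_b$ of $R_b$. At a circle where $b=b_k$, the surface $\partial_0N_b$ contains $\Delta_{k-1}$ and $\partial_1N_b$ contains $\Delta_k$. The two surfaces meet there along the gaps of $b$.

To describe $N_b$, put $R_b$ on an equatorial sphere, except at the twists. The vertices of $b$ fall into two {\it classes}, according as the positive side of the disk faces the north or the south pole, and each edge joins the two classes. The handlebody $N_b$ retracts onto a graph $\Theta$ whose vertices are the poles, with one edge through each face of $b$. The positive side of a band $e$ passes from one pole to the other through an adjacent face $\lambda(e)$, and the negative side through the other adjacent face $\rho(e)$.

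At either foot of $e$, the face $\lambda(e)$ contains the gap which precedes the foot on its oriented circle, or the gap which follows it. Which of these holds depends only on the handedness of the twist. Put $\varepsilon(b)=1$ in the first case and $\varepsilon(b)=-1$ in the second. Thus two blocks have the same $\varepsilon$ if and only if they have the same sign. Since $b$ has no cut vertex, every face is bounded by a cycle. So the gaps at one circle lie in distinct faces, and
\begin{equation}\label{eq:imm}
\lambda(e)\ne\lambda(e'),\quad \rho(e)\neq\rho(e')\quad
\text{for distinct bands $e,e'$ of $b$ at one circle.}
\end{equation}

We call an arc or a closed curve on one of our surfaces {\it tight} if it runs through bands lengthwise and never leaves a disk by the band through which it entered. A tight closed curve is required to meet a band. Such a curve is essential on the surface. By \eqref{eq:imm}, a tight closed curve on $\partial_0N_b$ or $\partial_1N_b$ gives a cyclically reduced loop in $\Theta$, and so is essential in $N_b$.

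\begin{lem}\label{lem:block}
Let $\alpha_0\subset\partial_0N_b$ and $\alpha_1\subset\partial_1N_b$ be tight arcs from $p$ to $q$ which are homotopic in $N_b$ relative to their ends, where $p$ and $q$ lie in gaps. Let $g\subset C$ be the gap containing $p$. Let $e'$ and $e''$ be the first and the last band of $b$ as we go around $C$ from $p$. Then one of the following holds.\\
(1) Each of the two arcs meets no band and ends in $g$.\\
(2) Neither arc has this property. If $\varepsilon(b)=1$, then $\alpha_0$ begins with $e'$ or $\alpha_1$ begins with $e''$. If $\varepsilon(b)=-1$, then $\alpha_0$ begins with $e''$ or $\alpha_1$ begins with $e'$.
\end{lem}

\begin{proof}
By symmetry let $\varepsilon(b)=1$. Let $f$ and $f'$ be the faces at $p$ and $q$, so that $\lambda(e')=\rho(e'')=f$. Let $x$ be the pole on the positive side of the disk of $C$, and $y$ the other pole. In $\Theta$, the arc $\alpha_0$ goes from the midpoint of $f$ to $x$, then along $\lambda(e)$ for its successive bands $e$, and then to the midpoint of $f'$. The arc $\alpha_1$ does the same with $y$ and $\rho$. By \eqref{eq:imm}, cancellation occurs only at the two ends. The two paths have the same reduced form.

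Suppose that the reduced path is not constant. Computed from $\alpha_0$, it starts toward $x$ unless $\alpha_0$ begins with $e'$. Computed from $\alpha_1$, it starts toward $y$ unless $\alpha_1$ begins with $e''$. This gives (2).

Suppose that it is constant. Then $f=f'$, the arc $\alpha_0$ crosses no band or just $e'$, and $\alpha_1$ crosses no band or just $e''$. We have (1) if $q\in C$, and (2) otherwise.
\end{proof}

\section{Examples}

Put $\xi=\sigma_2\sigma_1\sigma_3\sigma_2$. The closure of $\xi^3$ consists of two parallel copies of a trefoil $J$, lying in a tubular neighborhood $V$ of $J$. The knots in the first two examples are prime by Theorem \ref{thm:flo}. They have the same clusters: $L_1$ is the closure of $\xi^3\sigma_3$, which is the $(2,7)$-cable of $J$, and $L_2$ is a trefoil.

\medskip\noindent
{\bf Example 3.1.}
Consider the closure of $\xi^3\,\sigma_4^{-2}\sigma_3\sigma_4^{-1}$. The fifth strand can be closed up inside $V$, so this knot is a satellite of $J$ with winding number two. Thus a prime homogeneous diagram with both signs may represent a satellite, and ``three'' cannot be replaced by ``four'' in Corollary \ref{cor:braid}.

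\medskip\noindent
{\bf Example 3.2.}
Consider the closure of $\sigma_2\sigma_1\sigma_4^{-2}\sigma_3\sigma_4^{-1}\sigma_2\,\xi^2\sigma_3$. The only essential torus of $E(L_1)$ is $\partial V$. One side of the polygon in $\Gamma_1$ is parallel to the cocore of the first $\sigma_3$-band. This cocore meets $E(J)$ in a single crossing arc of the trefoil, which is essential. So it cannot be properly homotoped off $\partial V$ in $E(L_1)$, and the knot has no essential torus by Theorem \ref{thm:main}. Hence the position of the polygons matters.

\medskip\noindent
{\bf Example 3.3.}
The closure of $\sigma_1^3(\sigma_2\sigma_3^{-1})^2$ is the connected sum of a trefoil and the figure-eight knot. Its clusters are a trefoil and two Hopf links, and it has the figure-eight knot as a companion. So Theorems \ref{thm:main} and \ref{thm:companion} both fail without primeness.

\section{Proof of Theorem 1.3}

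Let $L$ be prime, and let $T$ be an essential torus in $E(L)$. We begin with a standard observation.

\begin{lem}\label{lem:meridian}
No curve on $T$ bounds a disk which is transverse to $T$ and meets $L$ transversely in one point.
\end{lem}

\begin{proof}
Otherwise an innermost circle argument gives such a disk $E$ with $E\cap T=\partial E$. The curve $\partial E$ is essential on $T$, because no sphere meets $L$ once. Surgery of $T$ along $E$ gives a sphere meeting $L$ twice, which bounds a ball meeting $L$ in a trivial arc. According to the side on which the ball lies, $T$ is boundary parallel or compressible.
\end{proof}

Isotope $T$ to be transverse to $X$, minimizing first the number of points in which it meets the feet, and then the number of closed curves in which it meets the disks and bands. No such closed curve remains, since $T$ is incompressible and $E(L)$ is irreducible. No arc of $T$ in a disk or a band has both ends on one foot, since an outermost such arc would allow us to remove two points. Therefore $T$ meets the bands in lengthwise arcs, and the disks $\Delta_k$ in {\it chords} joining different feet. We may take the chords straight. Since each $N_b$ is a handlebody, $T\cap X\neq\emptyset$.

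A {\it region} is a piece of $T$ cut along $X$. A {\it cusp} of a region in $N_b$ is a point where its boundary passes between $\partial_0N_b$ and $\partial_1N_b$.

\begin{lem}\label{lem:region}
Each region is a disk with two cusps or an annulus without cusps.
\end{lem}

\begin{proof}
Let $p$ be a point of $T$ on a foot of a block $b$, on a circle with $r$ blocks. It is a vertex of valence $r+1$ in the graph $T\cap X$. Two of its corners lie in $N_b$, and the other $r-1$ are cusps, one for each other block at the circle. Hence
$$0=\chi(T)=\sum_F\Bigl(\chi(F)-\tfrac12\,\#\{\text{cusps of }F\}\Bigr),$$
where $F$ runs over the regions. Each region has an even number of cusps. A disk without cusps would be bounded by a tight closed curve, which is essential in $N_b$. So no term is positive, and every term is zero.
\end{proof}

Fix a Seifert circle $C$, with blocks $b_1,\dots,b_r$ and with $n$ feet in all. A {\it point} will mean a point of $T\cap C$. It {\it belongs to} the block on whose foot it lies. Let $M_k(p)$ be the other end of the chord of $\Delta_k$ at $p$. Let $d_k(p)\in\{1,\dots,n-1\}$ be the number of steps, in the direction of $C$, from the foot containing $p$ to the foot containing $M_k(p)$. Since $d_k(p)+d_k(M_k(p))=n$,
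\begin{equation}\label{eq:sum}
\textstyle\sum_p d_k(p)\quad\text{does not depend on $k$.}
\end{equation}

\medskip\noindent
{\bf Definition.}
The block $b_k$ {\it fixes} $p$ if $M_{k-1}(p)=M_k(p)$, and this point lies together with $p$ in one gap of $b_k$.

\medskip
We note the following.

\medskip\noindent
$(*)$ If every block at $C$ fixes at least one of two points $p$ and $q$, then no chord joins $p$ and $q$.

\medskip\noindent
Indeed, such a chord would appear in every $\Delta_k$, and then the block to which $q$ belongs would fix neither point.

\begin{lem}\label{lem:move}
Suppose that $p$ lies in a gap $g$ of $b_k$, and that $b_k$ does not fix $p$. Then neither $M_{k-1}(p)$ nor $M_k(p)$ lies in $g$, and
$$\varepsilon(b_k)\bigl(d_k(p)-d_{k-1}(p)\bigr)>0.$$
\end{lem}

\begin{proof}
By Lemma \ref{lem:region}, the region in $N_{b_k}$ with a cusp at $p$ is a disk bounded by two tight arcs. They start with the chords at $p$ of $\Delta_{k-1}$ and $\Delta_k$. Conclusion (1) of Lemma \ref{lem:block} would say that $b_k$ fixes $p$, so conclusion (2) holds. Hence $M_{k-1}(p)$ and $M_k(p)$ lie outside $g$, that is, on the feet from $e'$ to $e''$ inclusive. Moreover the inequality holds weakly, with equality only if both points lie on the foot of one band $e\in\{e',e''\}$.

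Suppose that equality holds. Let $I$ be the subarc of $g$ from $p$ to $e$. By what we have just seen, the chord at a point of $g$ leaves $g$ in $\Delta_{k-1}$ if and only if it does so in $\Delta_k$. Let $p_0$ be the point of $I$ nearest to $e$ whose chords leave $g$, and let $q_0$ be the point on the foot of $e$ nearest to $I$. In either disk, the chord at $p_0$ cannot cross the chord at $p$, so it ends on $e$. It ends at $q_0$, for otherwise the chord at $q_0$ would end on the same foot, or at a point of $I$ nearer to $e$ than $p_0$.

The two chords from $p_0$ to $q_0$ form a closed curve on $T$. On the sphere $\Delta_{k-1}\cup\Delta_k$ it bounds a disk $E$ containing the part of $I$ between $p_0$ and $e$. The link meets $E$ in subarcs of $C$ which join consecutive feet. The band $e$ lies on one side of the sphere, and all other bands meeting $E$ lie on the other side. So after a small isotopy, $L$ meets $E$ transversely in one point. This contradicts Lemma \ref{lem:meridian}.
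\end{proof}

\begin{lem}\label{lem:opposite}
Each block at $C$ fixes all points which belong to blocks of the opposite sign.
\end{lem}

\begin{proof}
By Proposition \ref{prop:surface}, there are $j$ and $\varepsilon$ such that $\varepsilon(b_k)=\varepsilon$ for $k\le j$ and $\varepsilon(b_k)=-\varepsilon$ for $k>j$. If $p$ belongs to one of $b_{j+1},\dots,b_r$, then Lemma \ref{lem:move} gives
$$\varepsilon d_0(p)\le\varepsilon d_1(p)\le\dots\le\varepsilon d_j(p).$$
If $p$ belongs to one of $b_1,\dots,b_j$, it gives
$$\varepsilon d_j(p)\ge\varepsilon d_{j+1}(p)\ge\dots\ge\varepsilon d_r(p)=\varepsilon d_0(p).$$
Thus $\varepsilon d_0(p)\le\varepsilon d_j(p)$ for every point $p$. By \eqref{eq:sum}, all these inequalities are equalities. The claim now follows from Lemma \ref{lem:move}.
\end{proof}

\begin{lem}\label{lem:cluster}
Each block at $C$ fixes all points which belong to other clusters.
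\end{lem}

\begin{proof}
It remains to treat clusters of the same sign. Let $\A_1,\dots,\A_u$ be their sets of blocks at $C$. As blocks and circles form a tree, these sets are the classes generated by interleaving at $C$. By Fact \ref{fact:outer}, we may number them so that the feet of $\A_h$ are consecutive among those of $\A_h\cup\dots\cup\A_u$. Put $\A=\A_h$ and $\B=\A_{h+1}\cup\dots\cup\A_u$. We show by induction on $h$ that the blocks of $\A$ fix the points of $\B$, and conversely.

By Lemma \ref{lem:opposite} and the earlier steps, the blocks outside $\A\cup\B$ fix the points of $\A\cup\B$, and conversely. By $(*)$, in each disk the points of $\A\cup\B$ are joined only to each other. Write $\A=\{b_{s+1},\dots,b_t\}$, and compare the chords of $\Delta_s$ and $\Delta_t$ at these points.

The feet of $\B$ lie in a single gap of each block of $\A$. So by Lemma \ref{lem:move}, $\Delta_s$ and $\Delta_t$ have the same chords with both ends in $\B$. Likewise the feet of $\A$ lie in a single gap of each block of $\B$. Going on from $\Delta_t$ through $\Delta_r=\Delta_0$ to $\Delta_s$, we see that the two disks have the same chords with both ends in $\A$. The remaining chords are disjoint and join one arc of $C$ to the complementary arc, so they are determined by their set of ends. Hence $M_s=M_t$ on the points of $\A\cup\B$.

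All blocks of $\A\cup\B$ have the same $\varepsilon$. So $d_k(p)$ is monotone on the way from $\Delta_s$ to $\Delta_t$ if $p$ belongs to $\B$, and on the way from $\Delta_t$ to $\Delta_s$ if $p$ belongs to $\A$. In both cases it is constant, and Lemma \ref{lem:move} completes the step.
\end{proof}

Let $Z_i$ be the union of $\Gamma_i$ and the closure of $R-R_i$. It contains $L$ and $L_i$. Each of its components contains a component of $L_i$, and hence an arc of $L$.

\begin{lem}\label{lem:local}
The torus $T$ is disjoint from $Z_i$ for some $i$.
\end{lem}

\begin{proof}
Label each vertex of $T\cap X$ by the cluster to which it belongs. By Lemma \ref{lem:cluster} and $(*)$, the two ends of a chord have the same label. So do the two ends of an arc in a band. The boundary of a disk region is connected, and all vertices of an annulus region in $N_b$ belong to $b$. Since $T$ is connected, all labels equal one cluster $D_i$. Hence $T$ misses the bands and Seifert disks outside $R_i$.

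Let $C$ be a circle of $D_i$, where the blocks of $D_i$ are $b_{s+1},\dots,b_t$. By Lemma \ref{lem:cluster}, the disks $\Delta_t,\dots,\Delta_r=\Delta_0,\dots,\Delta_s$ have the same chords, and each of these chords has both ends in one gap of every other block. So $T$ also misses the polygons of $\Gamma_i$.
\end{proof}

\begin{lem}\label{lem:transfer}
A torus $T'$ disjoint from $Z_i$ is essential in $E(L)$ if and only if it is essential in $E(L_i)$.
\end{lem}

\begin{proof}
Suppose that $T'$ is essential in one of the two exteriors. Minimize the number of curves of $T'\cap R=T'\cap R_i$ by an isotopy in $S^3-Z_i$. This number is positive, because the exteriors of $R$ and $R_i$ are handlebodies. A disk or annulus in $R$ bounded by such curves lies in $R_i-Z_i$. Also, if a ball or solid torus misses $L$ or $L_i$ and its boundary misses $Z_i$, then it misses $Z_i$. So the usual simplifying isotopies take place in $S^3-Z_i$. It follows that all the curves are essential on $R$ and on $T'$, and that no annulus of $T'-R$ is parallel into $R$ or $R_i$.

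A compressing disk for $T'$ in either exterior would give, by an outermost arc argument, a boundary compression of one of these annuli into the Seifert surface. As that surface is incompressible, the annulus would be parallel into it. Hence $T'$ is incompressible in both exteriors. It remains to show that $T'$ is boundary parallel in both if it is so in one.

Let $T'$ bound a solid torus $V$ which meets $L$, or $L_i$, in a core $\ell$ of $V$. The component containing $\ell$ of $R\cap V$, or of $R_i\cap V$, is incompressible. So it is an annulus $A$ joining $\ell$ to a curve in $R_i$.

{\bf Case A.} $V\cap L=\ell$.

The curve $\ell$ is tight and is homotopic in $R$ into $R_i$. So it runs only along bands of $D_i$, and is a component of $L_i$. Every other component of $L_i$ contains an arc of $L-\ell$, and so lies outside $V$. Thus $V\cap L_i=\ell$.

{\bf Case B.} $V\cap L_i=\ell$.

Suppose that a polygon of $\Gamma_i$, at a circle $C$, meets $\ell$. Then it lies in $A$. An arc in the polygon joining two of its feet is therefore homotopic in $R_i$ to a path along $\ell$. That path is tight, so it crosses no band. Hence all feet of the polygon lie in one component $I$ of $\ell\cap C$. This applies to every block with a foot in $I$, contrary to Fact \ref{fact:prime}. So $\ell$ is a component of $Z_i$, and the other components lie outside $V$. Thus $V\cap L=\ell$.
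\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:main}.}
By Lemmas \ref{lem:local} and \ref{lem:transfer}, every essential torus in $E(L)$ is isotopic to one which misses some $\Gamma_i$ and is essential in $E(L_i)$. Conversely, given a torus with these two properties, push $R-R_i$ so close to the polygons that the torus misses $Z_i$, and apply Lemma \ref{lem:transfer}.
\qed

\section{Proof of Theorem 1.4}

Let $L=K$ be a prime knot. Let $T$ be an essential torus bounding a solid torus $V\supset K$ with knotted core $J$. We keep $T$ in the position of Section 4, so that it misses $Z_i$ for some $i$.

\begin{lem}\label{lem:annulus}
No region is an annulus with both boundary curves on $\partial_0N_b$.
\end{lem}

\begin{proof}
Let $A$ be such a region. Its boundary curves $\gamma$ and $\gamma'$ are tight. Suitably oriented, they give freely homotopic cyclically reduced loops in $\Theta$. Hence we can index their vertices and edges cyclically, as $\dots,v_{h-1},e_h,v_h,\dots$ and $\dots,v'_{h-1},e'_h,v'_h,\dots$, so that $v_h$ and $v'_h$ are in the same class and $\lambda(e_h)=\lambda(e'_h)=f_h$. By \eqref{eq:imm}, if $v_h=v'_h$ for one $h$, then the two paths agree.

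{\bf Case A.} For some such indexing, $v_h\ne v'_h$ for all $h$.

The edges $e_h$ and $e'_h$ run in the same direction around the face $f_h$. So $v_{h-1},v_h,v'_{h-1},v'_h$ are distinct, and lie on $\partial f_h$ in this cyclic order. An arc in $f_{h-1}$ from $v_{h-1}$ to $v'_{h-1}$ and an arc in $f_{h+1}$ from $v_h$ to $v'_h$ both lie outside $f_h$, so they cross. Hence $f_{h-1}=f_{h+1}$ for all $h$. By \eqref{eq:imm}, each vertex of $\gamma$ now determines the next edge. Thus $\gamma$ follows a cycle of the plane graph $b$, and does so once because it is simple.

Therefore $\gamma$ is unknotted. All its bands twist in the same sense, so its framing in $\partial_0N_b$ is not zero. This is also its framing in $T$, since the two surfaces are transverse along $\gamma$. But an unknotted curve on the knotted torus $T$ bounds a disk in $V$ and has framing zero, a contradiction.

{\bf Case B.} For every such indexing, the two paths agree.

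Then $\gamma$ and $\gamma'$ cobound an annulus $A'\subset\partial_0N_b$. Moreover $\gamma$ is not a proper power in $\pi_1(N_b)$. Otherwise we could shift the indexing by a period, and the simple curve $\gamma$ would be a proper power in $\pi_1(R_b)$. The torus $A\cup A'$ lies in the handlebody $N_b$ and not in a ball, so it bounds a solid torus there. The curve $\gamma$ generates the fundamental group of this solid torus, so $A$ is parallel to $A'$. Pushing $T$ across the solid torus and off $A'$ lowers the number of points on the feet, a contradiction.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:companion}.}
The curves of $T\cap R$ are tight and $R$ is incompressible, so they are essential and parallel on $T$. We claim that they are coherently oriented. If not, some annulus $Y$ of $T$ cut along $R$ meets $R$ only from the positive side. Take a region in $Y$, lying in $N_b$. If it meets $\partial_1N_b$, then it does so along a disk $\Delta_k$ with $b=b_k$ and $0<k<r$, and across this disk lies a region of $Y$ in $N_{b_{k+1}}$. The arrows $b_k\to b_{k+1}$, over all circles, form a finite tree. So we eventually reach a region which misses the negative side of its block. This contradicts Lemmas \ref{lem:region} and \ref{lem:annulus}.

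The curves together bound $R\cap E(J)$, so they are preferred longitudes of $J$. Their number, which is positive, is the winding number of $K$ in $V$, and also that of $L_i$.

Let $S$ be a component of $R\cap E(J)$. A connected surface represents zero or a primitive class in $H_2(E(J),T)\cong\mathbb Z$. Hence $S$ has one boundary curve, and is a Seifert surface for $J$. Since $Z_i\subset V$, we have $S\subset R_i$, and $S$ is $\pi_1$-injective in $R_i$.

Taking mirror images if necessary, assume that $D_i$ is positive. By theorems of Rudolph, Seifert's algorithm on a positive diagram gives a quasipositive surface \cite{R3}, a Murasugi sum of quasipositive surfaces is quasipositive \cite{R2}, and a $\pi_1$-injective subsurface of a quasipositive surface is quasipositive \cite{R1}. So $S$ is quasipositive, that is, $J$ is strongly quasipositive.
\qed

\medskip\noindent
{\it Proof of Corollary \ref{cor:hyp}.}
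The cycles of the Seifert graph give essential unknotted annuli in $R$ with framings of both signs. So neither $R$ nor its mirror image is quasipositive, by \cite{R1} and Bennequin's inequality. As $R$ has minimal genus, $K$ is not a torus knot.

Suppose that $K$ has an essential torus $T=\partial V$. We have shown that $T$ is essential in some $E(L_i)$, and that $L_i$ lies in the knotted solid torus $V$ with non-zero winding number. This excludes (1), which holds for a single block by Theorem \ref{thm:menasco}. So $D_i$ has at least two blocks. It is a prime diagram, because its blocks are connected by interleaving.

By \cite[Theorem 1.1]{FKP}, a connected prime semi-adequate diagram with at least two twist regions represents a hyperbolic link, if each $2$-edge loop of its state graph lies in one twist region. The diagram $D_i$ is semi-adequate, with the Seifert graph as its state graph. This excludes (2).

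In case (3), $L_i$ is a closed $3$-braid, and it is prime by \cite{C2}. Some component $\ell$ has non-zero winding number, so it is knotted and uses at least two strands. By Schubert \cite{S}, its bridge number is at least twice its wrapping number in $V$. Hence the wrapping number is one. Now $\ell$ is prime, being $L_i$ itself or a closed $2$-braid, so it is a core of $V$. Since $T$ is essential, $L_i=\ell\cup\ell'$, where $\ell$ is a closed $2$-braid and $\ell'$ is unknotted. Then $\ell'$ has winding number zero in $V$. So it is homotopic in $E(\ell)$ to $\mu^k$, where $\mu$ is a meridian and $k={\rm lk}(\ell,\ell')\ne0$.

On the other hand, by \cite{BM}, a prime non-split closed $3$-braid with an essential torus is the closure of some $\sigma_2^p(\sigma_1\sigma_2^2\sigma_1)^q$. In this link, $\ell'$ is homotopic to a power of an exceptional fiber of the torus knot exterior $E(\ell)$. So a non-zero power of $\mu$ is central in $\pi_1(E(\ell))$, which is false. Hence $K$ is hyperbolic by \cite{T}.
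\qed

\medskip\noindent
{\it Proof of Corollary \ref{cor:braid}.}
The closed braid diagram is reduced and prime, so $K$ is prime by Theorem \ref{thm:flo}. Both signs occur, and each cluster has two or three Seifert circles. So Corollary \ref{cor:hyp} applies.
\qed

\end{document}
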